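\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\begin{document}
\title{An exact isoperimetric inequality for $r$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove an analogue of Harper's theorem for the Grassmann graph, whose vertices are the $r$-dimensional subspaces of $\F_q^n$, with $X,Y$ adjacent if $\dim(X\cap Y)=r-1$. Namely, let $r\le n/2$ and $j_0(q)\le j\le r-j_0(q)$. Then the balls $\{X:\dim(X\cap U)\ge j\}$ with $\dim U=n-r$ are the only families of their size with smallest vertex-boundary. We also show that every family $\mc A$ of density $q^{-L}$ has vertex-boundary
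\[|b(\mc A)|\ge(1-o(1))\,q^{\lfloor 2\sqrt L-o(1)\rfloor}\,|\mc A|\qquad(L\to\infty),\]
uniformly in $n$ and $r$. This is asymptotically sharp for almost all $L\le r^2$. It follows that the rank metric has Gaussian concentration, independently of the dimension.
\end{abstract}
\maketitle

\section{Introduction}
An isoperimetric inequality bounds the boundary of a set from below in terms of its size. For a set $\mc A$ of vertices in a graph, the {\em neighbourhood} $N(\mc A)$ consists of the vertices at distance at most 1 from $\mc A$, and the {\em vertex-boundary} is $b(\mc A)=N(\mc A)\setminus\mc A$. Lower bounds on $|b(\mc A)|$ can be iterated, and so they control the concentration of Lipschitz functions. See \cite{leader} for a survey.

The model result is Harper's theorem \cite{harper}: in the discrete cube, a Hamming ball has the smallest vertex-boundary among sets of its size. For the Johnson graph on the $r$-subsets of $[n]$, Bollob\'as and Leader \cite{bl} recorded the conjecture that the role of the balls is played by the families $\{x:|x\cap[k]|\ge i\}$. Christofides, Ellis and Keevash \cite{cek} proved an approximate form of this, which is tight up to a constant factor for densities bounded away from 0 and 1. As noted in both papers, the conjecture is simplest in the middle layer, where it involves only the metric balls about a vertex.

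In this paper, we study the same problem for vector spaces. We fix a prime power $q$ and write $\F=\F_q$. All logarithms are to base $q$, and all implied constants may depend on $q$. Let $G(n,r)$ be the set of $r$-dimensional subspaces (or `$r$-spaces') of $\F^n$, and let $\mu$ be the uniform probability measure on it. In the {\em Grassmann graph}, two $r$-spaces are adjacent if they meet in dimension $r-1$. Taking orthogonal complements, we may assume that $1\le r\le n/2$. For a subspace $U$, let
\[\mc B_{U,i}=\{X\in G(n,r):\dim(X\cap U)\ge i\},\qquad \mc S_{U,i}=\mc B_{U,i}\setminus\mc B_{U,i+1}.\]
If $0\le i\le r$, $0\le j\le n-r$ and $\dim U=n-r+i-j$, we call $\mc B_{U,i}$ a {\em ball of type $(i,j)$}. For $i,j\ge1$, its neighbourhood is $\mc B_{U,i-1}$, which has type $(i-1,j-1)$. When $n=2r$, the balls of type $(j,j)$ are the metric balls of radius $r-j$.

The usual compressions are not available for subspaces. Bezrukov and Blokhuis \cite{bb} and Chowdhury and Patk\'os \cite{cp} proved results of Kruskal--Katona type, and Rossman \cite{rossman} bounded shadows using eigenvalues. For a family whose density is $q^{-L}$, with $r$ much larger than $L$, such bounds give $|b(\mc A)|/|\mc A|\ge c$ for a constant $c$ only. Edge-expansion has been studied in depth in connection with the 2-to-2 Games Theorem \cite{kms,ekl}. However, we know of no earlier sharp vertex-isoperimetric inequality in this range. We prove the following.

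\begin{theorem}\label{thm:exact}
There exists $j_0=j_0(q)$ with the following property. Let $r\le n/2$, let $j_0\le j\le r-j_0$, and let $\mc B\subset G(n,r)$ be a ball of type $(j,j)$. If $\mc A\subset G(n,r)$ and $|\mc A|=|\mc B|$, then
\[|b(\mc A)|\ge|b(\mc B)|,\]
with equality if and only if $\mc A$ is a ball of type $(j,j)$.
\end{theorem}

In particular, the metric balls in the middle layer are optimal for all but a bounded number of radii. For other sizes, the best ratio of boundary to size turns out to be asymptotically an integer power of $q$.

\begin{theorem}\label{thm:asym}
There exists $L_0=L_0(q)$ such that if $\mc A\subset G(n,r)$ has $\mu(\mc A)=q^{-L}$ with $L\ge L_0$, then
\[|b(\mc A)|\ge(1-\eps)\,q^{\lfloor2\sqrt L-\eps\rfloor}\,|\mc A|,\qquad\text{where }\eps=L^{-1/400}.\]
\end{theorem}

\begin{corollary}\label{cor:conc}
There exists $C=C(q)$ with the following property. Let $f$ be a 1-Lipschitz function on the Grassmann graph, or on $\F^{m\times n}$ or $GL_n(\F)$ with the metric $\rank(M-M')$. Then for $t\ge C$, the proportion of points at which $f$ differs from its median by at least $t$ is at most $q^{-(t-C)^2}$.
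\end{corollary}

The corank of a square matrix shows that this is best possible, apart from the value of $C$. For comparison, the spectral gap of the Grassmann graph gives tails of the form $q^{-ct}$, and martingale methods give tails of the form $e^{-ct^2/n}$ (see \cite{ct}).

The idea of the proofs is as follows. We replace subspaces by matrices, and delete random rows and columns one by one, recording how much information is lost at each step. Passing to the neighbourhood corresponds to deleting one row and one column. The losses behave like the lengths of the rows and columns of a Young diagram of area $L$, and the first hook of such a diagram has length at least $2\sqrt L-1$. When consecutive losses are almost equal, each row is almost uniformly distributed on an affine subspace. This forces the losses to be almost integers, and in the case of near-equality it lets us reconstruct $U$.

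Several ingredients are adapted from elsewhere. Lemma \ref{lem:hash} is a form of the leftover hash lemma \cite{ill}, and Claim \ref{cl:young} is a self-correction argument in the spirit of \cite{blr}. Lemma \ref{lem:99} is a variant of a standard `99\%' inverse theorem (see \cite{gmt}), and our use of it is modelled on polarization \cite{arikan}.

Let us check that Theorem \ref{thm:asym} is sharp. Put $\phi_a=\prod_{s=1}^a(1-q^{-s})$, so that $1/4<\phi_\infty\le\phi_a\le1$. If $\mc B=\mc B_{U,i}$ has type $(i,j)$ and $k=\dim U$, then the standard count $|\mc S_{U,i}|=q^{(r-i)(k-i)}\binom ki_q\binom{n-k}{r-i}_q$ gives
\begin{equation}\label{eq:sphere}
\mu(\mc S_{U,i})=q^{-ij}\,\frac{\phi_r\,\phi_{n-r}\,\phi_k\,\phi_{n-k}}{\phi_n\,\phi_i\,\phi_j\,\phi_{r-i}\,\phi_{n-r-j}}.
\end{equation}
Hence $\mu(\mc B)=\Theta(q^{-ij})$. If $i$, $j$, $r-i$ and $n-r-j$ all tend to infinity, then
\begin{equation}\label{eq:ratio}
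|\mc B|=(1+o(1))|\mc S_{U,i}|\qquad\text{and}\qquad|N(\mc B)|=(1+o(1))\,q^{i+j-1}|\mc B|.
\end{equation}
Let $\alpha=q^{-L}\le1/2$. A union of $\lceil-\ln(1-\alpha)/\mu(\mc B)\rceil$ random copies of $\mc B$ has expected density at least $\alpha$. So some family $\mc A$ of density $\alpha$ satisfies
\[\frac{|N(\mc A)|}{|\mc A|}\le\Big(1+O(\alpha)+\frac{\mu(\mc B)}\alpha\Big)\frac{|N(\mc B)|}{|\mc B|}.\]
Take $i+j-1=\lfloor2\sqrt L\rfloor$ and $|i-j|\le1$. We see that the minimum of $|b(\mc A)|/|\mc A|$ is
\[(1+o(1))\,q^{\lfloor2\sqrt L\rfloor}\]
whenever $L\to\infty$, $r-\sqrt L\to\infty$, and $2\sqrt L$ is bounded away from the integers.

We introduce the method in the next section, where we use it to handle the easier case of very small families.

\section{An approximate vertex-isoperimetric inequality for small families}

\begin{proposition}\label{prop:small}
If $\mc A\subset G(n,r)$ has density $q^{-L}$ with $L\ge r^2+r$, then $|N(\mc A)|\ge\frac14q^{r+L/r-1}|\mc A|$.
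\end{proposition}

We first recall what eigenvalues give. The {\em down-up walk} on $G(n,r)$ passes from $X$ to a uniformly random hyperplane $H$ of $X$, and then to a uniformly random $r$-space containing $H$. By \cite[Theorem 9.3.3]{bcn}, its second eigenvalue is
\[\frac{q(q^{r-1}-1)(q^{n-r}-1)}{(q^r-1)(q^{n-r+1}-1)}\le\frac12.\]
So if $\mu(\mc F)=g$ and the walk starts uniformly in $\mc F$, then
\begin{equation}\label{eq:walk}
\Pb(\text{the first step leaves }\mc F)\ge(1-g)/2.
\end{equation}
Let $\partial\mc F$ be the set of hyperplanes of members of $\mc F$. Double counting, and then \eqref{eq:walk} with the Cauchy--Schwarz inequality, give
\begin{equation}\label{eq:shadow}
\mu(N(\mc F))\ge\mu(\partial\mc F)\ge2g/(1+g).
\end{equation}
Together, Theorem \ref{thm:asym}, Proposition \ref{prop:small} and \eqref{eq:shadow} determine the minimum of $|b(\mc A)|/|\mc A|$ up to a constant factor at every density $q^{-L}\le1/2$. It is $\Theta(q^{2\sqrt L})$ for $L\le r^2$, and $\Theta(q^{r+L/r})$ for $L\ge r^2$. For the upper bounds, use the construction above with $i=\min\{r,\lceil\sqrt L\rceil\}$ and $j=\min\{n-r,\lceil L/i\rceil\}$.

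We now turn to matrices. Let $\Omega=\F^{r\times n}=\F^r\otimes\F^n$, and let $A\subset\Omega$ have density $q^{-\lambda^2}$. For a subspace $T\le\Omega$, let $\theta_M(T)=|A\cap(M+T)|/|T|$. Choose $M$ uniformly at random from $A$, and define the random variables
\[x(T)=-\log\theta_M(T),\qquad x(S\mid T)=x(S+T)-x(T).\]
Then $x(T)\ge0$, $x(0)=0$, $x(\Omega)=\lambda^2$ and
\begin{equation}\label{eq:sumset}
\E q^{x(T)}=|A+T|/|A|\le q^{\lambda^2}.
\end{equation}
The next lemma is a pointwise form of the submodularity of entropy.

\begin{lemma}\label{lem:sub}
If $T\le T'$, then $\E q^{x(S\mid T')-x(S\mid T)}\le1$. In particular, $\E q^{-x(S\mid T)}\le1$.
\end{lemma}
\begin{proof}
The expectation is $q^{\lambda^2}$ times the average over $\Omega$ of
\[1_A\cdot\frac{\theta(T')\,\theta(S+T)}{\theta(T)\,\theta(S+T')},\]
where we read $0/0$ as 0. Averaging over cosets of $T$ turns $1_A$ into $\theta(T)$, leaving at most $\theta(T')\theta(S+T)/\theta(S+T')$. Averaging over cosets of $T'$ turns $\theta(S+T)$ into $\theta(S+T')$. This leaves $\theta(T')$, whose average is $q^{-\lambda^2}$. For the last statement, take $T'=\Omega$.
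\end{proof}

Let $u_1,u_2,\ldots\in\F^r$ and $v_1,v_2,\ldots\in\F^n$ be uniformly random, independently of each other and of $M$. Put
\[W_{a,b}=\langle u_1,\dots,u_a\rangle\otimes\F^n+\F^r\otimes\langle v_1,\dots,v_b\rangle,\qquad x_{a,b}=x(W_{a,b}).\]
Reducing modulo $W_{a,b}$ amounts to deleting $a$ random rows and $b$ random columns. Define the {\em losses}
\[\rho_{a,b}=x_{a+1,b}-x_{a,b},\qquad\kappa_{a,b}=x_{a,b+1}-x_{a,b}.\]
More generally, let $\rho_{a,b}(u)=x(u\otimes\F^n\mid W_{a,b})$, so that $\rho_{a,b}=\rho_{a,b}(u_{a+1})$. Each statement about $\rho$ for arbitrary $A$ has a transposed version for $\kappa$.

\begin{lemma}\label{lem:hash}
Fix $u\in\F^r$ and all the $u_s$. Let $a\le a'$ and $b\le b'$, and put $S=u\otimes\F^n$ and $T=W_{a,b}+u\otimes\langle v_{b+1},\dots,v_{b'}\rangle$. Then
\[x(S\mid T)=\log\big(q^{\rho_{a,b}(u)-(b'-b)}+\xi\big)\qquad\text{and}\qquad\rho_{a',b'}(u)=x(S\mid T)+\zeta,\]
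where $\xi\ge0$, $\E\xi\le1$ and $\E q^\zeta\le1$. Moreover, $\E\rho_{a',b'}(u)\le\E\log\big(q^{\rho_{a,b}(u)-(b'-b)}+1\big)$.
\end{lemma}
\begin{proof}
Let $d=b'-b$. We have $S+T=S+W_{a,b}$ and
\[\theta_M(T)=q^{-d}\sum_{c\in\F^d}\theta_{M+u\otimes(c_1v_{b+1}+\dots+c_dv_{b'})}(W_{a,b}).\]
Given $M$ and $W_{a,b}$, each summand with $c\ne0$ has mean $\theta_M(S+T)$. Dividing by $\theta_M(S+T)$ gives the first identity, with $\E[\xi\mid M,W_{a,b}]\le1$. The bound on $\zeta$ is Lemma \ref{lem:sub}, since $T\le W_{a',b'}$. The last statement follows by Jensen's inequality.
\end{proof}

The {\em lift} of $\mc A\subset G(n,r)$ is the set $A$ of matrices whose rows form a basis of a member of $\mc A$. It is invariant under $GL_r(\F)$. Its density is $p\,\mu(\mc A)$, where $p\ge1-q^{r-n}\ge1/2$ is the probability that $r$ random vectors in $\F^n$ are independent.

\begin{lemma}\label{lem:lift}
Let $A$ be the lift of $\mc A$, and fix $u_1$. Then $p\,\E q^{x_{1,1}}\le|N(\mc A)|/|\mc A|$. If $u_1\ne0$ and $Y=\{c^\top M:c\perp u_1\}+\langle v_1\rangle$, then for every $\mc C\subset G(n,r)$,
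\[\E\big[q^{x_{1,1}}1_{Y\in\mc C}\big]\le|N(\mc A)\cap\mc C|/|\mc A|.\]
\end{lemma}
\begin{proof}
By \eqref{eq:sumset}, we may assume that $u_1\neq0$. The definition of $Y$ makes sense for every matrix in $\Omega$, and $Y$ is constant on cosets of $W_{1,1}$. So on $A+W_{1,1}$ it belongs to $N(\mc A)\cup\partial\mc A$. For a uniform matrix in $\Omega$ and a uniform $v_1$, the space $Y$ is spanned by $r$ independent uniform vectors. Hence the expected density of $A+W_{1,1}$ is at most $p\,\mu(N(\mc A))+(1-p)\mu(\partial\mc A)\le\mu(N(\mc A))$. The part of it where $Y\in\mc C$ has expected density at most $p\,\mu(N(\mc A)\cap\mc C)$. Now divide by the density of $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $A$ be the lift of $\mc A$. In this proof only, let $u_1,\dots,u_r$ be the standard basis. Write $\rho=\rho_{0,0}$ and $\kappa=\kappa_{1,0}$. Then $\rho+\kappa=x_{1,1}$ and $\kappa\le\dim(W_{1,1}/W_{1,0})\le r-1$. By invariance, every $\rho_{0,0}(u_a)$ is distributed as $\rho$. Lemmas \ref{lem:sub} and \ref{lem:hash} and Jensen's inequality give
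\begin{align*}
L\le\lambda^2&=\E\Big[\rho+\sum_{b=0}^{r-1}\kappa_{1,b}+\sum_{a=1}^{r-1}\rho_{a,r}\Big]\le r+r\,\E\big[\kappa+\log(q^{\rho-r}+1)\big]\\
&\le r+r\log\big(q^{-r}\E q^{x_{1,1}}+q^{r-1}\big).
\end{align*}
So $\E q^{x_{1,1}}\ge q^{r-1}(q^{L/r}-q^r)\ge\frac12q^{r+L/r-1}$, and Lemma \ref{lem:lift} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:asym}}
We begin with three lemmas, which will show that the losses are almost integers. We write $\|\cdot\|$ for total variation distance. A distribution is {\em $\delta$-uniform} on a set if it is within distance $\delta$ of the uniform distribution on that set.

\begin{lemma}\label{lem:99}
Let $Y,Y'$ be random vectors in $\F^n$. Suppose that $(Y,Y+Y')$, and each pair $(Y+cY',Y')$ with $c\in\F$, is within distance $\delta$ of the product of its marginals. Then there is a subspace $D\le\F^n$ such that $(Y,Y')$ is $O(\sqrt\delta)$-uniform on a coset of $D\times D$.
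\end{lemma}
\begin{proof}
We may assume that $\delta$ is small. Let $\pi$, $\pi'$ and $\pi_c$ be the laws of $Y$, $Y'$ and $Y+cY'$, and write $\pi+z$ for a translate of $\pi$. Since $(Y,Y')$ is one of the given pairs,
\[\E\|(\pi+cY')-\pi_c\|\le2\delta\qquad\text{and}\qquad\E\|(\pi'+Y)-\pi_1\|\le2\delta.\]
So $\pi'$ is within $4\delta$ of a translate of $\pi$. Also, the set $E$ of those $y$ with $\|(\pi+cy)-\pi_c\|\le\sqrt\delta$ for all $c$ has $\pi'(E)=1-O(\sqrt\delta)$.

The function $\nu(z)=\max_c\|(\pi+cz)-\pi\|$ is subadditive, is invariant under non-zero scalars, and is at most $2\sqrt\delta$ on $E-E$. If $\nu(z)\le1/2$, then $\|(\pi'+z)-\pi'\|\le1/2+8\delta$. Then $E$ meets $E+z$, and so $\nu(z)\le2\sqrt\delta$. It follows that $D=\{z:\nu(z)\le2\sqrt\delta\}$ is a subspace, and that $E$ lies in one coset of it. Now $\pi'$ is within $O(\sqrt\delta)$ of the average of its translates by $D$, so it is $O(\sqrt\delta)$-uniform on this coset. Hence $\pi$ is also $O(\sqrt\delta)$-uniform on a coset of $D$, and the lemma follows.
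\end{proof}

\begin{lemma}\label{lem:polar}
Suppose that $\E[\rho_{a,b}-\rho_{a+1,b}]\le\eta^{16}$. Let $u=u_s$ and $u'=u_{s'}$, where $s,s'>a$ are distinct. There is a subspace $D\le\F^n$, depending only on $W_{a,b}$, $u$, $u'$ and the coset $M+W_{a,b}+\langle u,u'\rangle\otimes\F^n$, such that the following hold with probability $1-O(\eta)$ for both $z\in\{u,u'\}$.
\begin{itemize}
\item[(i)] $\rho_{a,b}(z)=\codim D+O(\eta)$.
\item[(ii)] The distribution on $\F^n$ proportional to $y\mapsto\theta_{M+z\otimes y}(W_{a,b})$ is $O(\eta)$-uniform on $D$.
\end{itemize}
\end{lemma}
\begin{proof}
Condition on the listed data, and choose a representative $M_0$ of the coset. Let $(Y,Y')$ have law proportional to $\theta_{M_0+u\otimes y+u'\otimes y'}(W_{a,b})$. We may couple so that $M\equiv M_0+u\otimes Y+u'\otimes Y'$ modulo $W_{a,b}$. Then $q^{\rho_{a,b}(u)-n}$ is the probability of the observed value of $Y$ given $Y'$. The distribution in (ii) for $z=u$ is the law of $Y$ given $Y'$, translated to put the observed value at 0. The same holds for $u'$ with $Y$ and $Y'$ exchanged.

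The mutual information of $Y$ and $Y'$, averaged over the conditioning, is $\E[\rho_{a,b}-\rho_{a+1,b}]$. Replacing $(u,u')$ by $(u,u'-cu)$ or $(u-u',u')$ preserves its distribution, and replaces $(Y,Y')$ by $(Y+cY',Y')$ or $(Y,Y+Y')$. So with probability $1-O(\eta^8)$, all these pairs have mutual information at most $\eta^8$. In this case Pinsker's inequality and Lemma \ref{lem:99} show that $(Y,Y')$ is $O(\eta^2)$-uniform on a coset of some $D\times D$. Markov's inequality now gives (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:integer}
Let $S$ and $T\le T'$ be subspaces of $\Omega$. Let $i,i':\Omega\to\mathbb Z$ be constant on the cosets of $S+T$ and of $S+T'$, respectively. Suppose that with probability $1-\eta$ we have both $x(S\mid T)\le i(M)+\frac14$ and $x(S\mid T')\ge i'(M)-\frac14$. Then $\Pb(i'(M)>i(M))\le4\eta$.
\end{lemma}
\begin{proof}
Let $E\subset A$ be the set where both inequalities hold, and let $C$ be a coset of $S+T$ that meets $A$. By Markov's inequality, the set where $\theta(T')\ge q^{i'-1/4}\theta(S+T')$ has density at most $q^{1/4-i'}$ in $C+T'$. It is a union of cosets of $T'$, so it has the same density in $C$. Each coset of $T$ that meets $E\cap C$ lies in this set, and $A$ has density at most $q^{i+1/4}|A\cap C|/|C|$ in it. So $|E\cap C|\le q^{1/2+i-i'}|A\cap C|$. Summing over the cosets with $i'>i$ gives $\Pb(i'>i)\le\eta+q^{-1/2}\,\Pb(i'>i)$.
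\end{proof}

The main step is the following statement about arbitrary sets of matrices.

\begin{proposition}\label{prop:main}
Let $A\subset\Omega$ have density $q^{-\lambda^2}$, where $\lambda\to\infty$. Let $w=\lceil\log^2\lambda\rceil$ and $\eps=\lambda^{-1/200}$. If
\begin{equation}\label{eq:hyp}
\Pb(x_{1,1}>2\lambda+2w)\le q^{-w},
\end{equation}
then $\E x_{1,1}\ge\lfloor2\lambda-\eps\rfloor-o(\eps)$.
\end{proposition}
\begin{proof}
Call a quantity {\em negligible} if it is $O(\lambda^{-C})$ for every constant $C$. An event holds {\em with overwhelming probability} (w.o.p.) if its complement has negligible probability. By \eqref{eq:sumset} we have $\E x(T)^2=O(\lambda^4)$, so such complements contribute negligibly to the expectations below. Write $y_+=\max\{y,0\}$, and put
\[\Delta=\lambda^{3/5},\quad\ell=\lfloor\lambda-\Delta\rfloor,\quad I=\rho_{0,0},\quad J=\kappa_{1,0}+1,\quad t_l=x_{l+1,l+1}-x_{l,l}+2l.\]
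Thus $t_l=\rho_{l,l}+\kappa_{l+1,l}+2l$ and $t_0=x_{1,1}=I+J-1$.

\begin{claim}\label{cl:young}
W.o.p., whenever $a+2w\le a'\le4\lambda$ and $b+2w\le b'\le4\lambda$, we have
\[\rho_{a',b'}\le(\rho_{a,b}-b'+b)_++7w\qquad\text{and}\qquad\kappa_{a',b'}\le(\kappa_{a,b}-a'+a)_++7w.\]
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:young}]
It suffices to prove the first inequality for one choice of indices. Given $M$ and $W_{a,b}$, let $\tau$ be the least number such that $\rho_{a,b}(u)\le\tau$ for a proportion at least $q^{-w}$ of all $u$. Then $\rho_{a,b}\ge\tau$ w.o.p.

The $q^{2w}$ vectors $u_{a'+1}+c_1u_{a+1}+\dots+c_{2w}u_{a+2w}$, with $c\in\F^{2w}$, are uniform and pairwise independent. By Chebyshev's inequality, w.o.p.\ one of them has $\rho_{a,b}(u)\le\tau$. Each of them has $\rho_{a',b'}(u)=\rho_{a',b'}$. Finally, by Markov's inequality and a union bound, w.o.p.\ all of them have $\zeta\le3w$ and $\xi\le q^{3w}$ in Lemma \ref{lem:hash}. The claim follows.
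\end{proof}

\begin{claim}\label{cl:end}
If $s$ is an integer such that $I,J\le s-w$ w.o.p., then $x_{s,s}\ge\lambda^2-1$ w.o.p.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:end}]
Let $y=\lambda^2-x_{s,s}$. Since $W_{l,l}=\Omega$ for all large $l$ almost surely, Lemma \ref{lem:hash} gives
\[\E y=\sum_{l\ge s}\E[\rho_{l,l}+\kappa_{l+1,l}]\le\sum_{l\ge s}\E\big[\log(q^{I-l}+1)+\log(q^{J-1-l}+1)\big].\]
The terms with $l\le2\lambda^2$ are negligible by assumption. The others are $O(q^{\lambda^2-l})$ by \eqref{eq:sumset}. So $\E y$ is negligible. The function $q^{-y}-1+y\ln q$ is non-negative, and is bounded away from 0 for $y>1$. Its expectation is negligible, as $\E q^{-y}\le1$ by Lemma \ref{lem:sub}. Hence $y\le1$ w.o.p.
\end{proof}

\begin{claim}\label{cl:shape}
The following hold w.o.p.
\begin{itemize}
\item[(i)] $\rho_{a,b}+b\ge\lambda-\Delta/2$ and $\kappa_{a,b}+a\ge\lambda-\Delta/2$ for all $a,b\le\ell+2$.
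\item[(ii)] $t_l\le2\lambda+O(w)$ for $l\le\ell$, and $t_l\ge2\lambda-O(w)$ for $l\le\lambda/2$.
\item[(iii)] $\sum_{l<\ell}t_l\ge\ell(2\lambda-1)-O(w\Delta)$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:shape}]
All assertions in this proof hold w.o.p. Apply Lemma \ref{lem:sub} with $S=u_{l+1}\otimes\F^n+\F^r\otimes v_{l+1}$, $T=0$ and $T'=W_{l,l}$. With \eqref{eq:hyp}, this gives $t_l\le2\lambda+O(w)$ for $l\le3w$. In particular,
\[I+J\le2\lambda+O(w)\qquad\text{and}\qquad x_{3w,3w}=O(w\lambda).\]
Lemma \ref{lem:sub} also gives $I,J\ge-w$, so Claim \ref{cl:end} applies with $s_1=\lceil3\lambda\rceil$. By Claim \ref{cl:young},
\begin{equation}\label{eq:steps}
\rho_{a,b}\le(I-b)_++7w,\qquad\kappa_{a,b}\le(J-a)_++7w\qquad(3w\le a,b\le4\lambda).
\end{equation}

Let $a,b\ge3w$ and $\max\{a,b,I,J\}\le s\le4\lambda$. Suppose that $y\ge0$, and that $\rho_{a',b}\le y+O(w)$ for $a\le a'\le s$; we can always take $y=(I-b)_+$. With $a_1=\max\{a,\lfloor J\rfloor\}$, add up the losses along the lattice path
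\[(a,b)\to(a_1,b)\to(a_1,s)\to(s,s).\]
By \eqref{eq:steps}, each loss on the last two legs is at most $O(w)$. So
\begin{equation}\label{eq:area}
x_{s,s}-x_{a,b}\le y\,(J-a)_++O\big(w(2s-a-b)\big).
\end{equation}
Taking $a=b=3w$ and $s=s_1$ gives $I_+J_+\ge\lambda^2-O(w\lambda)$. Comparing this with the upper bound on $I+J$, we obtain
\[I+J=2\lambda+O(w),\qquad IJ=\lambda^2+O(w\lambda),\qquad I,J=\lambda+O(\sqrt{w\lambda}).\]
Since $\sqrt{w\lambda}=o(\Delta)$, the upper bound in (ii) now follows from \eqref{eq:steps}.

Next, let $a,b\le\ell+2$, and put $(a',b')=(a+3w,b+3w)$. The path $(3w,3w)\to(a',3w)\to(a',b')$ gives $x_{a',b'}\le a'I+b'(J-a')+O(w\lambda)$. By Claim \ref{cl:young}, we may apply \eqref{eq:area} at $(a',b')$ with $y=(\rho_{a,b})_+$ and $s=s_1$. This yields
\[\lambda^2-1\le IJ-(J-a')\big(I-b'-(\rho_{a,b})_+\big)+O(w\lambda).\]
Hence $(\rho_{a,b})_+\ge I-b-O(w\lambda/(\lambda-a))$, and the right-hand side is positive. Arguing in the same way for columns, we have
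\[\rho_{a,b}+b\ge I-O\Big(\frac{w\lambda}{\lambda-a}\Big),\qquad\kappa_{a,b}+a\ge J-O\Big(\frac{w\lambda}{\lambda-b}\Big).\]
This proves (i) and the lower bound in (ii).

Finally, Claim \ref{cl:end} now applies with $s=\lceil\lambda+\Delta\rceil$. So \eqref{eq:area} gives
\[\lambda^2-1\le x_{\ell,\ell}+(I-\ell)(J-\ell)+O(w\Delta)\le x_{\ell,\ell}+(\lambda-\ell)^2+O(w\Delta).\]
As $x_{\ell,\ell}=\sum_{l<\ell}t_l-\ell(\ell-1)$, this is (iii).
\end{proof}

Let $R_{a,b}=\E\rho_{a,b}+b$ and $K_{a,b}=\E\kappa_{a,b}+a$, so that $\E t_l=R_{l,l}+K_{l+1,l}-1$. Lemma \ref{lem:sub} gives $R_{a+1,b}\le R_{a,b}$. For $a,b\le\ell+2$, Claim \ref{cl:shape}(i) shows that $\rho_{a,b}\ge\Delta/3$ w.o.p. So Lemma \ref{lem:hash} gives $R_{a,b+1}\le R_{a,b}$, up to a negligible error. The same applies to columns. Thus
\begin{equation}\label{eq:mono}
R_{a,b}\text{ and }K_{a,b}\text{ are non-increasing in }a,b\le\ell+2,\text{ up to negligible errors.}
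\end{equation}

Put $\eta=\lambda^{-1/80}$. Call $l<\ell$ {\em settled} if $R_{l,l}-R_{l+1,l}$ and $K_{l+1,l}-K_{l+1,l+1}$ are both at most $\eta^{16}=\lambda^{-1/5}$. These differences are non-negative. By \eqref{eq:mono}, their sum over $l<\ell$ is at most $\E t_0-\E t_\ell+o(1)$, which is $O(\Delta)$ because $\E t_\ell\ge2\ell$. So all but $O(\lambda^{4/5})$ indices are settled. Let $k$ be the first settled index.

\begin{claim}\label{cl:compare}
If $l>k$ is settled, then $t_l\le t_k+O(\eta)$ with probability $1-O(\eta)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:compare}]
Let $u=u_{l+1}$, $S=u\otimes\F^n$ and $T=W_{k,k}+u\otimes\langle v_{k+1},\dots,v_l\rangle$. Apply Lemma \ref{lem:polar} at $(k,k)$ to $u$ and $u_{k+1}$, and at $(l,l)$ to $u$ and $u_{l+2}$. Let $d$ and $d'$ be the resulting codimensions. With probability $1-O(\eta)$, both $\rho_{k,k}$ and $\rho_{k,k}(u)$ are $d+O(\eta)$, and $\rho_{l,l}=d'+O(\eta)$.

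By Claim \ref{cl:shape}(i), w.o.p.\ $\rho_{k,k}-(l-k)\ge\Delta/3$. Also $\xi\le q^w$ w.o.p.\ in Lemma \ref{lem:hash}. So $x(S\mid T)=d-(l-k)+O(\eta)$ with probability $1-O(\eta)$. Now fix all the $u_s$ and $v_s$, apply Lemma \ref{lem:integer} with $T'=W_{l,l}$, $i=d-(l-k)$ and $i'=d'$, and average. We get $d'\le d-(l-k)$, and hence $\rho_{l,l}+l\le\rho_{k,k}+k+O(\eta)$, with probability $1-O(\eta)$. The transposed argument at $(k+1,k)$ and $(l+1,l)$ gives $\kappa_{l+1,l}+l\le\kappa_{k+1,k}+k+O(\eta)$ with probability $1-O(\eta)$. Adding these proves the claim.
\end{proof}

By Claim \ref{cl:shape}(ii), w.o.p.\ $t_l-t_k\le O(w)$ for all $l<\ell$. So by Claim \ref{cl:compare}, the average of $\E(t_l-t_k)_+$ over $l<\ell$ is $O(w\eta)$. Claim \ref{cl:shape}(iii) then gives $\E(2\lambda-1-t_k)_+=O(w\eta)$.

Let $t$ be the integer nearest to $t_k$. By Lemma \ref{lem:polar}, $\E|t-t_k|=O(\eta)$. Put $h=\lfloor2\lambda-\eps\rfloor$. If $t<h$, then $2\lambda-1-t\ge(h-1-t)+\eps\ge\eps(h-t)$. Hence $\E(h-t)_+=O(w\eta/\eps)=o(\eps)$. By \eqref{eq:mono}, we conclude that $\E t_0\ge\E t_k-o(\eps)\ge h-o(\eps)$.
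\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $A$ be the lift of $\mc A$, so that $\lambda\ge\sqrt L$. Since $|G(n,r)|\le4q^{r(n-r)}$, we have $n-r\ge\sqrt{L-2}$, and so $p=1-o(\eps)$. We may assume that $|N(\mc A)|\le2q^{2\sqrt L}|\mc A|$. Then \eqref{eq:hyp} follows from Lemma \ref{lem:lift} and Markov's inequality. By Lemma \ref{lem:lift}, Jensen's inequality and Proposition \ref{prop:main},
\[|N(\mc A)|/|\mc A|\ge p\,q^{\E x_{1,1}}\ge(1-o(\eps))\,q^{\lfloor2\sqrt L-\eps\rfloor}.\]
Subtracting 1 proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conc}]
Let $\mc A\subset G(n,r)$ be non-empty, and let the set of vertices within distance $s$ of $\mc A$ have density $q^{-\lambda_s^2}$. While $\lambda_s$ exceeds a suitable constant, Theorem \ref{thm:asym} gives $\lambda_{s+1}^2\le(\lambda_s-1)^2+O(\lambda_s^{-1/200})$, and so
\[\lambda_{s+1}\le\lambda_s-1+O(\lambda_s^{-1-1/200})\le\lambda_s-\tfrac12.\]
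The error terms have bounded sum. So after $\lambda_0+O(1)$ steps the density is bounded below, and by \eqref{eq:shadow} it exceeds $0.99$ after $O(1)$ further steps. Thus a family at distance at least $t\ge C'$ from a family of density at least $0.01$ has density at most $q^{-(t-C')^2}$, for a constant $C'$.

Sending $M$ to the row space of $(\mathrm{Id}\mid M)$ embeds $\F^{m\times n}$ isometrically in $G(m+n,m)$, as a subset of density at least $1/4$. Also, $GL_n(\F)$ has density at least $1/4$ in $\F^{n\times n}$. So in all three cases we may apply the last bound to either tail of $f$ and the set of points on the other side of the median (including the median itself). The constant factors are absorbed by increasing $C'$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}
Consider a sequence of instances with $j\to\infty$ and $r-j\to\infty$, in which $|\mc A|=|\mc B|$ and $|N(\mc A)|\le|N(\mc B)|$. It suffices to show that $\mc A$ is eventually a ball of type $(j,j)$. We first show that it is close to one, and then rule out small perturbations.

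We write `whp' for `with probability $1-o(1)$', and `nearly uniform' for `$o(1)$-uniform'. The uniform distributions on two distinct affine subspaces are at distance at least $1/2$, so a distribution is nearly uniform on at most one affine subspace. We also use the following fact, which follows by considering $q^\zeta-1-\zeta\ln q$:
\begin{equation}\label{eq:tight}
\text{if }\E q^\zeta\le1+o(1)\text{ and }\E\zeta\ge-o(1),\text{ then }\zeta=o(1)\text{ whp.}
\end{equation}

Let $A$ be the lift of $\mc A$. By \eqref{eq:sphere}, \eqref{eq:ratio} and Lemma \ref{lem:lift}, we have $\lambda=j+o(1)$ and $\E q^{x_{1,1}}\le(1+o(1))q^{2j-1}$. So \eqref{eq:hyp} holds, and we may use the results in the proof of Proposition \ref{prop:main}. Claim \ref{cl:shape}(ii), (iii) and \eqref{eq:mono} give
\[2j-1-o(1)\le\E t_2\le\E t_0+o(1)\le2j-1+o(1).\]
By \eqref{eq:mono} again, the $R_{a,b}$ with $a,b\le2$ agree up to $o(1)$, and so do $K_{1,0}$ and $K_{1,1}$. Since $K_{0,b}-K_{1,b}=R_{0,b}-R_{0,b+1}$, all the $K_{a,b}$ with $a,b\le1$ agree up to $o(1)$.

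The transpose of Lemma \ref{lem:hash} gives $\kappa_{1,0}-\kappa_{0,0}+1=\zeta+\log(1+\xi q^{1-\kappa_{0,0}})$. The last term is non-negative, and has mean $o(1)$ by Claim \ref{cl:shape}(i). So $\E\zeta=o(1)$. By \eqref{eq:tight} and Claim \ref{cl:shape}(i), whp
\begin{equation}\label{eq:values}
\kappa_{1,0}=\kappa_{0,0}-1+o(1),\qquad\rho_{0,0}+\kappa_{0,0}=2j+o(1),\qquad\rho_{0,0},\kappa_{0,0}\ge2j/3.
\end{equation}

The vectors $u_1,u_2$ are independent whp, and $A$ is invariant under $GL_r(\F)$. So from now on we take $u_1,u_2$ to be the first two standard basis vectors. Let $M_1,\dots,M_r$ be the rows of $M$, and put
\[X=\langle M_1,\dots,M_r\rangle,\qquad X_1=\langle M_2,\dots,M_r\rangle,\qquad X_2=\langle M_3,\dots,M_r\rangle.\]
Then $X$ is uniform in $\mc A$, and $X_1>X_2$ is a uniformly random flag in $X$. We first find the subspace that will turn out to be $X\cap U$.

\begin{claim}\label{cl:core}
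There is a subspace $Z=Z(X)\le X$, depending only on $X$, such that whp:
\begin{itemize}
\item[(i)] $\dim Z=\kappa_{0,0}+o(1)$;
\item[(ii)] $Z\cap X_1=Z'$, where $Z'$ depends only on $X_1$;
\item[(iii)] a proportion $1-o(1)$ of the $r$-spaces containing $Z$ belong to $\mc A$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:core}]
For $a\in\{0,1\}$, let $\pi^a_{M,v}$ be the distribution on $\F^r$ proportional to $z\mapsto\theta_{M+z\otimes v}(W_{a,0})$. Let $D_a=D_a(M)$ be the subspace on which $\pi^a_{M,v}$ is $\frac15$-uniform for more than half of all $v$; if there is none, put $D_a=\F^r$. Write $v=v_1$. By the transpose of Lemma \ref{lem:polar}, whp $\pi^a_{M,v}$ is nearly uniform on $D_a$, and $\kappa_{a,0}=\codim D_a+o(1)$. Define
\[Z=\{c^\top M:c\perp D_0\},\qquad Z'=\{c^\top M:c\perp D_1\}.\]
For $g\in GL_r(\F)$ we have $D_0(gM)=gD_0(M)$, so $Z$ depends only on $X$. The distribution $\pi^1_{M,v}$ does not depend on $M_1$, and is invariant under translation by $u_1$. So $u_1\in D_1$, and in the same way $Z'$ is a subspace of $X_1$ depending only on $X_1$. We have (i).

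Sample $z$ from $\pi^0_{M,v}$, and put $M'=M+z\otimes v$. Then $(M',v)$ has the same law as $(M,v)$, and $\pi^a_{M',v}=\pi^a_{M,v}-z$. Hence whp $D_a(M')=D_a(M)-z$. As both are subspaces, $z\in D_a(M)=D_a(M')$. Since $z$ is nearly uniform on $D_0$, it follows that whp $D_0\le D_1$, and so $Z'\le Z\cap X_1$. By \eqref{eq:values}, whp $\dim Z'=\dim Z-1$. Also $Z\not\le X_1$ whp, because $\dim Z\to\infty$. This proves (ii).

We have also shown that whp the row space $X'$ of $M'$ has $Z(X')=Z(X)$. Up to $o(1)$ in total variation, we may take $z$ to be uniform on $D_0$ and independent of $v$, given $M$. If $D_0=0$, then $Z=X$ and (iii) is trivial. Otherwise $z\ne0$ with probability at least $1/2$. In that case $X'$ is spanned by $\{c^\top M:c\perp z\}$, which is a uniform hyperplane of $X$ containing $Z$, and by a uniform vector. Up to $o(1)$, this is a step of the down-up walk on the $r$-spaces containing $Z$. So (iii) follows by applying \eqref{eq:walk} in $\F^n/Z$ to each class $\{X\in\mc A:Z(X)=Z\}$.
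\end{proof}

\begin{claim}\label{cl:centre}
There is a subspace $U=U(X)\le\F^n$, depending only on $X$, such that the following hold whp, where $W=X+U$.
\begin{itemize}
\item[(i)] $X\cap U=Z$.
\item[(ii)] The pair $(U,W)$ agrees with a function of $X_1$.
\item[(iii)] The law of $M_1$ given $X_1$ is nearly uniform on $W$.
\end{itemize}
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:centre}]
Whp $Z+X_2=X$, since $\dim Z\to\infty$. In this case choose $Y_s$ uniformly from $Z\cap(M_s+X_2)$, independently for $s=1,2$. Otherwise put $Y_1=Y_2=0$. By Claim \ref{cl:core}(ii) and the symmetry between the rows, the set $Z\cap(M_s+X_2)$ agrees whp with a function of $M_s$ and $X_2$. The mutual information of $M_1$ and $M_2$ given $X_2$ is $o(1)$, because $R_{0,0}-R_{1,0}=o(1)$. So by Pinsker's inequality, whp the law of $(Y_1,Y_2)$ given $X_2$ is within $o(1)$ of a product. This law is invariant under $GL_2(\F)$. By Lemma \ref{lem:99}, it is nearly uniform on a coset of $U_2\times U_2$, for a subspace $U_2$ depending only on $X_2$. By the same invariance, the coset is $U_2\times U_2$ itself.

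Let $Y$ be uniform on $Z\setminus X_1$ (or 0, if this set is empty), and let $\sigma(X_1)$ be its law given $X_1$. This is also its law given $X_1$ and $X_2$. When $Z+X_2=X$, the vector $Y_1$ has the same law as $Y$ given $X,X_1,X_2$, and we have $X_1=X_2+\langle Y_2\rangle$. So whp $\sigma(X_1)$ is nearly uniform on $U_2$. By symmetry, the same is true of $\sigma(X_1')$, where $X_1'=X_2+\langle M_1\rangle$. Now $(X_1,X_1')$ is a uniform pair of distinct hyperplanes of $X$. Hence there is a subspace $U=U(X)$ such that whp $\sigma(X_1)$ is nearly uniform on $U$.

Whp $Y\in U$ and $X=X_1+\langle Y\rangle$, so $W=X_1+U$. This gives (ii). It also gives (iii), as $M_1$ is distributed as $Y$ plus a uniform element of $X_1$, unless $Y=0$. Finally, whp the law of $Y$ given $X_1$ and $X$ is nearly uniform on $(X\cap U)\setminus X_1$, while it is exactly uniform on $Z\setminus X_1$. If $X\cap U\ne Z$, then these two sets would share at most half of the larger one. This proves (i).
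\end{proof}

\begin{claim}\label{cl:close}
There is a ball $\mc B_{U,j}$ of type $(j,j)$ with $|\mc B_{U,j}\setminus\mc A|=o(|\mc A|)$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:close}]
Partition $\mc A$ into classes according to the pair $(U,W)$. Resample $M_1$ given the other rows. By Claim \ref{cl:centre}(ii), whp this does not change the class of $X$. By Claim \ref{cl:centre}(iii), it is a step of the down-up walk on the $r$-spaces in $W$, up to $o(1)$. So by \eqref{eq:walk}, whp the class of $X$ contains a proportion $1-o(1)$ of the $r$-spaces in $W$. Claim \ref{cl:centre}(iii) also shows that whp $\rho_{0,0}=\codim W+o(1)$.

We may therefore fix one such class, with pair $(U,W)$, in which almost all members satisfy Claim \ref{cl:core}(iii) and Claim \ref{cl:centre}(i). The numbers $i=\dim(X\cap U)$ and $i'=\codim W$ are constant on the class. By \eqref{eq:values} and Claim \ref{cl:core}(i), we may also assume that $i+i'=2j$ and $i,i'\ge j/2$.

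If $X$ is uniform among the $r$-spaces with $X+U=W$, then $X\cap U$ is a uniform $i$-space in $U$. So for almost all $i$-spaces $Z\le U$, almost all $r$-spaces containing $Z$ lie in $\mc A$. A random $r$-space containing $Z$ meets $U$ in exactly $Z$ with probability $1-O(q^{-i'})$. Hence $\mc A$ contains a proportion $1-o(1)$ of $\mc S_{U,i}$, where $\mc B_{U,i}$ has type $(i,i')$. By \eqref{eq:sphere},
\[1+o(1)\ge\frac{|\mc S_{U,i}|}{|\mc A|}=(1+o(1))\,\frac{q^{(i-j)^2}\phi_\infty^2}{\phi_{r-i}\,\phi_{n-r-i'}}.\]
So $i-j$ is bounded. Then $r-i$ and $n-r-i'$ tend to infinity, and the same inequality forces $i=j$. The claim now follows from \eqref{eq:ratio}.
\end{proof}

Fix this $U$, and drop it from the notation for balls and spheres. Let $\mc A^+=\mc A\setminus\mc B_j$ and $\mc A^-=\mc B_j\setminus\mc A$. These have the same size $m=o(|\mc B_j|)$. Suppose for a contradiction that $m>0$. We compare the neighbours gained with the neighbours lost.

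\begin{claim}\label{cl:gain}
$|N(\mc A^+)\setminus\mc B_{j-1}|\ge(1-o(1))\,q^{2j-1}m$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:gain}]
Let $\mc D$ be a union of $s=\lceil|\mc B_j|/m\rceil$ random images of $\mc A^+$ under the stabilizer of $U$. The orbits meeting $\mc A^+$ are spheres $\mc S_i$ with $i<j$, and for these $|\mc B_j|=o(|\mc S_i|)$. So we may choose $\mc D$ with $|\mc D|=(1-o(1))sm$. Writing $\mc C=G(n,r)\setminus\mc B_{j-1}$, we have $|N(\mc D)\cap\mc C|\le s|N(\mc A^+)\cap\mc C|$. It therefore suffices to show that $\gamma=|N(\mc D)\cap\mc C|/|\mc D|$ is at least $(1-o(1))q^{2j-1}$. We may assume that $\gamma\le q^{2j}$.

Consider the lift of $\mc D$, with random $u_1$. It has $\lambda=j+o(1)$. For $u_1\neq0$, the space $Y$ in Lemma \ref{lem:lift} is $H+\langle v_1\rangle$, where $H$ is a random hyperplane of a member of $\mc D$. As $\mc D$ is disjoint from $\mc B_j$, we have $\dim(H\cap U)\le j-2$ with probability $1-O(q^{-j})$. In this case $Y\in\mc C$, unless $v_1\in H$, or $\dim(H\cap U)=j-2$ and $v_1$ lies in the space $H+U$ of codimension $j-1$. So $Y\in\mc C$ with probability $1-O(q^{-j})$.

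Lemma \ref{lem:lift} and Markov's inequality now give \eqref{eq:hyp}. By Proposition \ref{prop:main}, $\E x_{1,1}\ge2j-1-o(1)$. This remains true conditionally on the event that $u_1\ne0$ and $Y\in\mc C$, which holds w.o.p. Jensen's inequality and Lemma \ref{lem:lift} give the required bound on $\gamma$.
\end{proof}

\begin{claim}\label{cl:loss}
$|\mc B_{j-1}\setminus N(\mc A)|\le(\frac34+o(1))\,q^{2j-1}m$.
\end{claim}
\begin{proof}[Proof of Claim \ref{cl:loss}]
At most $m$ members of this set lie in $\mc B_j$. Let $\mc L=\mc S_{j-1}\setminus N(\mc A)$ have density $\beta$ in $\mc S_{j-1}$; we may assume that $\beta>0$. For a uniform $Y\in\mc S_{j-1}$, let $g$ and $g^*$ be the probabilities that $Y\in\mc L$ given $Y\cap U$ and given $Y+U$, respectively. The stabilizer of $U$ induces all of $GL(U)\times GL(\F^n/U)$, so $Y\cap U$ and $Y+U$ are independent. Hence $\operatorname{Var}g+\operatorname{Var}g^*\le\beta-\beta^2$. Taking orthogonal complements exchanges $g$ and $g^*$, and the rest of this argument does not use $r\le n/2$. So we may assume that $\E g^2\le(\beta+\beta^2)/2$.

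Let $\mc H$ be the set of $(r-1)$-spaces meeting $U$ in dimension $j-1$. For each $(j-1)$-space $Z\le U$, a proportion $1-o(1)$ of the $r$-spaces containing $Z$ meet $U$ in exactly $Z$. Apply \eqref{eq:shadow} in $\F^n/Z$ to $\{Y\in\mc L:Y\cap U=Z\}$, and average over $Z$. Up to a factor $1-o(1)$, the density of $\partial\mc L\cap\mc H$ in $\mc H$ is at least
\[\E\frac{2g}{1+g}\ge\frac{2\beta^2}{\beta+\E g^2}\ge\frac{4\beta}{3+\beta},\]
by the Cauchy--Schwarz inequality. The inclusion graph between $\mc H$ and $\mc S_j$ is biregular, and every member of $\mc S_j$ containing a member of $\partial\mc L$ lies in $\mc A^-$. So $m/|\mc S_j|\ge(1-o(1))\,4\beta/(3+\beta)$. It follows that $\beta=o(1)$, and then that $\beta\le(\frac34+o(1))\,m/|\mc S_j|$. The claim follows from \eqref{eq:ratio}.
\end{proof}

By Claims \ref{cl:gain} and \ref{cl:loss},
\[|N(\mc A)|-|N(\mc B_j)|\ge(\tfrac14-o(1))\,q^{2j-1}m>0,\]
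a contradiction. So $\mc A=\mc B_j$, and Theorem \ref{thm:exact} is proved. \qed

\section{Conclusion}
We have not determined the extremal families of every size. In particular, Theorem \ref{thm:exact} omits a bounded number of values of $j$ at each end of the range. Some restriction is needed: a ball of type $(1,1)$ has the whole graph as its neighbourhood, and it is not optimal when $r$ is large. We expect that the restriction $j\le r-j_0$ can be removed. When $2\sqrt L$ is just above an integer, Theorem \ref{thm:asym} leaves a gap of a factor of $q$, and it would be interesting to know how the minimum passes from one power of $q$ to the next.

Finally, our argument depends on the fact that deleting a column shortens every long row by one unit (Lemma \ref{lem:hash}). This comes from the linear structure and has no evident counterpart for sets, so the method does not apply directly to the Johnson graph.

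\end{document}
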